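\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hh}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\title[Boundary repelling fixed points in the unit ball]{The set of boundary repelling fixed points\\ in the unit ball}
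\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Cowen and Pommerenke, a holomorphic self-map of the disk has only countably many boundary repelling fixed points. For a self-map $f$ of the unit ball in $\C^N$ such points may fill curves. We prove, with no boundary regularity assumed, that they always form a countably $(N-1)$-rectifiable set in the Kor\'anyi metric. If $f$ is elliptic or hyperbolic, those with multiplier at most $A$ have $(N-1)$-dimensional measure at most $e^{CA}$, and this exponential growth does occur. At almost every one of these points $f$ is asymptotic to an explicit quadratic polynomial. The points whose canonical pre-model has dimension at least $k$ form a set of Hausdorff dimension at most $N-k$, and this is also sharp.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{One-dimensional case}
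Let $f$ be a holomorphic self-map of the unit disk $\D$. A point $\xi\in\partial\D$ is a {\sf boundary repelling fixed point} (BRFP) if $f$ has radial limit $\xi$ at $\xi$ and the angular derivative $\alpha(\xi)=f'(\xi)$ lies in $(1,\infty)$. These points govern backward iteration. Poggi-Corradini \cite{PC1,PC2} showed that each of them is the limit of a backward orbit with bounded hyperbolic step, and that the only other possible boundary limit of such an orbit is the Denjoy--Wolff point. The following theorem says how many BRFPs there can be.

\begin{theorem}[Cowen--Pommerenke, \cite{CP}]\label{thm:CP}
Let $\xi_j$ be distinct BRFPs of $f$. If $f(0)=0$, then
\[
\sum_j\frac1{\alpha(\xi_j)-1}\le\rea\frac{1+f'(0)}{1-f'(0)}.
\]
If the Denjoy--Wolff point of $f$ is on $\partial\D$ and has angular derivative $c<1$, the same sum is at most $c/(1-c)$.
\end{theorem}

There is a weighted version for parabolic maps. So the BRFPs are countable, and in the two cases above the number of those with $\alpha\le A$ is $O(A)$.

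\subsection{Unit ball in $\C^N$}

\subsubsection{Preliminaries}
Let $f$ be a holomorphic self-map of the unit ball $\B^N$, $N\ge2$. A point $\xi\in\partial\B^N$ is a {\sf regular fixed point} if $f$ has radial limit $\xi$ at $\xi$ and the {\sf multiplier}
\[
\alpha(\xi):=\liminf_{Z\to\xi}\frac{1-|f(Z)|}{1-|Z|}
\]
is finite. It is a BRFP if $\alpha(\xi)>1$. We write $\cR(f)$ for the set of BRFPs and $\cR_A(f)$ for the set of those with multiplier at most $A$. We use Julia's lemma and the Julia--Wolff--Carath\'eodory theorem in the ball freely; see \cite[Section 8.5]{Ru} or \cite{Ab}.

As in \cite{Os}, $f$ is {\sf elliptic} if it is conjugate by an automorphism to a map with $|f(Z)|<|Z|$ for $Z\ne0$. By Julia's lemma, all regular fixed points of an elliptic map are repelling. If $f$ has no fixed point in $\B^N$, its Denjoy--Wolff point is the only regular fixed point with multiplier $c\le1$. The map is then {\sf hyperbolic} if $c<1$ and {\sf parabolic} if $c=1$.

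Backward iteration in the ball was first studied by Ostapyuk \cite{Os}. She proved that backward orbits with bounded step of elliptic and hyperbolic maps, other than a constant one, converge to BRFPs. She also constructed a one-dimensional conjugation at every isolated BRFP. Convergence in the parabolic case was proved in \cite{AFGK}. The isolation hypothesis was removed, and the best conjugation was found, in the following theorem.

\begin{theorem}[Arosio, \cite{Ar}; Arosio--Guerini, \cite{AG}]\label{thm:premodel}
For every $\xi\in\cR(f)$ there are an integer $k=k(\xi)\in[1,N]$, an automorphism $\vartheta$ of $\B^k$ and a holomorphic map $\Psi:\B^k\to\B^N$ such that
\[
f\circ\Psi=\Psi\circ\vartheta\qquad\text{and}\qquad \Psi\circ\vartheta^{-m}\to\xi\quad(m\to\infty).
\]
Every other map with these two properties, for an automorphism of any complex manifold, factors holomorphically through $\Psi$. For $x,y\in\B^k$ the Kobayashi distance between $\Psi(\vartheta^{-m}(x))$ and $\Psi(\vartheta^{-m}(y))$ tends to the Kobayashi distance between $x$ and $y$.
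\end{theorem}

The triple $(\B^k,\Psi,\vartheta)$ is the {\sf canonical pre-model} at $\xi$. The image of $\Psi$ is the stable set of $\xi$, that is, the union of the backward orbits with bounded step that tend to $\xi$.

These results concern one BRFP at a time. As for the whole set $\cR(f)$, Ostapyuk discovered that Theorem \ref{thm:CP} fails in the ball. Consider the Siegel domain
\[
\Hh^N=\{(z,w)\in\C\times\C^{N-1}:\rea z>|w|^2\},
\]
which the Cayley transform $(z,w)\mapsto\big(\frac{z-1}{z+1},\frac{2w}{z+1}\big)$ maps onto $\B^N$. Her example is the hyperbolic self-map
\begin{equation}\label{eq:ost}
(z,w)\mapsto(2z+w^2,w)
\end{equation}
of $\Hh^2$, for which all points $(t^2,it)$, $t\in\R$, are BRFPs with multiplier $2$. To our knowledge, no replacement for Theorem \ref{thm:CP} has been found since.

\subsubsection{Main results}
We give $\partial\B^N$ the Kor\'anyi metric $d_\B(\xi,\eta)=|1-\langle\xi,\eta\rangle|^{1/2}$. Balls, Hausdorff measures $\cH^s$ and Hausdorff dimension on the sphere refer to this metric. The Euclidean distance is at most $\sqrt2\,d_\B$, so our upper bounds imply the Euclidean ones.

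\begin{definition}
A set is {\sf countably $m$-rectifiable} if, apart from an $\cH^m$-null set, it is covered by countably many Lipschitz images of subsets of $\R^m$.
\end{definition}

A smooth curve in the sphere is Lipschitz for $d_\B$ only if it is complex tangential. So rectifiability restricts the position of a set as well as its size.

\begin{theorem}\label{thm:main}
Let $f$ be a holomorphic self-map of $\B^N$, $N\ge2$.
\begin{enumerate}
\item The set $\cR(f)$ is countably $(N-1)$-rectifiable. In particular its Hausdorff dimension is at most $N-1$.
\item If $f$ is elliptic or hyperbolic, there is $C>0$ such that for all $A>1$ and $0<r\le1$ the set $\cR_A(f)$ can be covered by $e^{CA}r^{-(N-1)}$ balls of radius $r$. Consequently
\[
\int_{\cR(f)}e^{-2C\alpha(\xi)}\,d\cH^{N-1}(\xi)<\infty .
\]
\item For arbitrary $f$, the conclusions of (2) hold for the part of $\cR(f)$ in any compact subset of $\partial\B^N$ that contains no regular fixed point with multiplier $\le1$.
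\end{enumerate}
\end{theorem}

For a parabolic map, (3) applies to every compact set that omits the Denjoy--Wolff point. Theorem \ref{thm:CP} suggests that a negative power of $\alpha$ should be the right weight in (2). This is false.

\begin{theorem}\label{thm:sharp}
For every $N\ge2$ there are a hyperbolic self-map $f$ of $\B^N$ and $c>0$ such that $\cH^{N-1}(\cR_A(f))\ge e^{cA}$ for all large $A$.
\end{theorem}

Next we show that the example \eqref{eq:ost} is the local model for all maps.

\begin{theorem}\label{thm:normal}
Let $f$ be a holomorphic self-map of $\B^N$. For $\cH^{N-1}$-almost every $\xi\in\cR(f)$ there is a biholomorphism $\B^N\to\Hh^N$, taking $\xi$ to $0$, after which $f=(f_1,f_2)$ satisfies
\[
\Big(\frac{f_1(r^2z,rw)}{r^2},\frac{f_2(r^2z,rw)}{r}\Big)\xrightarrow[r\to0]{}\Big(\alpha z+(\alpha-1)\sum_{j=1}^{N-1}w_j^2,\ w\Big)
\]
uniformly on compact subsets of $\Hh^N$. Here $\alpha=\alpha(\xi)$.
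\end{theorem}

BRFPs with large stable sets are rare.

\begin{theorem}\label{thm:strata}
For every holomorphic self-map $f$ of $\B^N$ and $1\le k\le N$, the set $\{\xi\in\cR(f):k(\xi)\ge k\}$ has Hausdorff dimension at most $N-k$. For each $N$ and $k$ this bound is attained.
\end{theorem}

So a one-dimensional conjugation, as in \cite{Os}, is best possible outside a set of dimension $N-2$. Applying Theorem \ref{thm:main} to the elliptic map $f(Z)=h(Z)Z$ gives a result about scalar functions.

\begin{corollary}\label{cor:peak}
Let $h:\B^N\to\D$ be holomorphic and $A<\infty$. The set of $\xi\in\partial\B^N$ with $\limsup_{t\to1}|1-h(t\xi)|/(1-t)\le A$ is countably $(N-1)$-rectifiable and has finite $\cH^{N-1}$ measure. In particular this holds for the peak set of any nonconstant holomorphic Lipschitz function.
\end{corollary}

In the disk, peak sets of Lipschitz functions are finite \cite{NO}. For smooth functions, the link between peak sets and complex tangential manifolds goes back to \cite{HS,CC}. For functions that are only continuous on the closed ball, peak sets have topological dimension at most $N-1$ \cite{St}, but they can have full Hausdorff dimension \cite{He}.

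The general strategy for Theorem \ref{thm:main} is that of Naber and Valtorta \cite{NV} for singular sets of harmonic maps: the drop of a monotone quantity controls the distance of the set from planes, and a Reifenberg-type theorem is applied. We use the Reifenberg theorem of Edelen, Naber and Valtorta \cite{ENV}. In Section 2 we introduce the monotone quantity. In Section 3 we approximate the fixed points, one scale at a time, by complex hypersurfaces tangent to the boundary. Section 4 compares different scales, and Section 5 proves Theorem \ref{thm:main}. Tangent maps are studied in Section 6, and the examples are in Section 7.

\section{\bf The defect of a boundary point}

From now on $n=N-1$, $\Hh$ is the right half-plane, and $f=(f_1,f_2)$ is a self-map of $\Hh^N$. We write $w\cdot w'=\sum w_jw'_j$, $\rho(z,w)=\rea z-|w|^2$, and $(z,w)+\zeta=(z+\zeta,w)$. For a point $\xi=(z_\xi,w_\xi)$ of $\partial\Hh^N=\{\rho=0\}$ put
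\[
\ell_\xi(z,w)=z+\bar z_\xi-2w\cdot\bar w_\xi,\qquad T_\xi(z,w)=(\ell_\xi(z,w),w-w_\xi).
\]
The translation $T_\xi$ is an automorphism of $\Hh^N$. It preserves $\rho$ and takes $\xi+\zeta$ to $(\zeta,0)$, and
\[
T_\xi^{-1}(z,w)=(z+z_\xi+2w\cdot\bar w_\xi,\ w+w_\xi).
\]
We also use the dilations $\Delta_r(z,w)=(r^2z,rw)$ and unitary changes of $w$.

The Kor\'anyi metric on $\partial\Hh^N$ is $d(\xi,\eta)=|\ell_\xi(\eta)|^{1/2}$, and $B(\xi,r)$ denotes its closed balls. It is preserved by translations and unitary changes, and $\Delta_r$ multiplies it by $r$. For $r\le R$, a ball of radius $R$ contains at most $C(R/r)^{2N}$ points that are $r$-separated. The projection $\pr(\xi)=w_\xi$ is $1$-Lipschitz. Under the Cayley transform
\begin{equation}\label{eq:cayley}
d_\B(\xi,\eta)^2=\frac{2\,d(\xi,\eta)^2}{|1+z_\xi||1+z_\eta|},\qquad d_\B(\xi,\infty)^2=\frac2{|1+z_\xi|},
\end{equation}
and $1-|Z|^2$ corresponds to $4\rho/|1+z|^2$.

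Let $\xi\in\partial\Hh^N$ be any point, fixed or not. Put $f^\xi=T_\xi\circ f\circ T_\xi^{-1}$ and
\[
f^\xi(\zeta,0)=(\varphi_\xi(\zeta),\psi_\xi(\zeta)),\qquad\zeta\in\Hh .
\]
Then $|\psi_\xi|^2<\rea\varphi_\xi$. The bounded harmonic function $\arg\varphi_\xi$ has boundary values almost everywhere, and we set
\[
\omega_\xi(y)=\frac\pi2-\sgn(y)\arg\varphi_\xi(iy)\in[0,\pi],\qquad
e_\xi(\zeta)=\frac1\pi\int_\R\frac{\rea\zeta}{|\zeta-iy|^2}\,\omega_\xi(y)\,dy .
\]

\begin{definition}
The {\sf local multiplier} and the {\sf defect} of $f$ at $\xi$ and scale $r>0$ are
\[
\lambda(\xi,r)=\frac{|\varphi_\xi(r^2)|}{r^2},\qquad \eps(\xi,r)=e_\xi(r^2).
\]
\end{definition}

Both are invariant under conjugation by translations, unitary changes and dilations, provided $\xi$ and $r$ are transformed accordingly. Sums over radii are always dyadic: $\sum_{a\le r\le b}$ runs over the numbers $r=2^{-j}b$, $j\ge0$, with $r\ge a$.

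\begin{lemma}\label{lem:defect}
The following hold.
\begin{enumerate}
\item The defect is continuous in $(f,\xi,r)$, takes values in $[0,\pi]$, and satisfies
\[
\eps(\xi,r')\le\max(r/r',r'/r)^2\,\eps(\xi,r).
\]
\item Let $\lambda=\lambda(\xi,1)$ and $\eps=\eps(\xi,1)$. For $\zeta$ in a compact subset of $\Hh$, with $C$ depending only on that subset,
\[
|\varphi_\xi(\zeta)-\lambda\zeta|\le C\lambda\eps,\qquad|\psi_\xi(\zeta)|\le C\sqrt{\lambda\eps},\qquad|\partial_wf_1^\xi(\zeta,0)|\le C\lambda\sqrt\eps .
\]
\item The function $\lambda(\xi,r)$ is nonincreasing in $r$. For $0<a\le b$ and $0<\theta\le1$,
\begin{equation}\label{eq:drop}
\sum_{a\le r\le b}\eps(\xi,r)\le C\Big(\log\frac{\lambda(\xi,\theta a)}{\lambda(\xi,b/\theta)}+\theta^2\Big),
\end{equation}
where $C$ is an absolute constant.
\item The point $\xi$ is a regular fixed point if and only if $\lim_{r\to0}\lambda(\xi,r)$ is finite. The limit is then $\alpha(\xi)$, and
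\begin{equation}\label{eq:total}
\sum_{0<r\le b}\eps(\xi,r)\le C\Big(1+\log\frac{\alpha(\xi)}{\lambda(\xi,b)}\Big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $\xi$.

(1) If self-maps $\varphi_j$ of $\Hh$ converge locally uniformly to a self-map $\varphi$, then the boundary values of $\arg\varphi_j$ converge to those of $\arg\varphi$ in the weak$^*$ topology of $L^\infty$. This gives continuity. The inequality is Harnack's.

(2) The function $\arg\zeta-\arg\varphi(\zeta)$ is the Poisson integral of $\sgn(y)\omega(y)$, so its modulus is at most $e(\zeta)$. On compact sets $e\le C\eps$. Hence the holomorphic function $\log(\varphi(\zeta)/(\lambda\zeta))$, whose real part vanishes at $1$, is $O(\eps)$ on compact sets. This gives the first estimate, and also $|\varphi'-\lambda|\le C\lambda\eps$.

The bounded holomorphic map $\psi/\sqrt\varphi$ satisfies $|\psi/\sqrt\varphi|^2\le\cos\arg\varphi$. On the boundary the right side equals $\sin\omega\le\omega$. By subharmonicity $|\psi|^2\le|\varphi|\,e$, which gives the second estimate.

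With $t=\rea\zeta$, Schwarz's lemma for $f_1^\xi:\Hh^N\to\Hh$ at $(\zeta,0)$ reads
\[
4t^2|\varphi'(\zeta)|^2+t\,|\partial_wf_1^\xi(\zeta,0)|^2\le4(\rea\varphi(\zeta))^2 .
\]
Both $t|\varphi'|$ and $\rea\varphi$ equal $\lambda t(1+O(\eps))$, and the third estimate follows.

(3) The Cauchy--Riemann equations and the Poisson representation above give
\[
-\frac d{dt}\log\frac{|\varphi(t)|}t=\frac1\pi\int_\R\frac{2t|y|}{(t^2+y^2)^2}\,\omega(y)\,dy\ge0 .
\]
Integrate from $t_1=(\theta a)^2$ to $t_2=(b/\theta)^2$. The logarithm in \eqref{eq:drop} equals
\[
\frac1\pi\int_\R\Big(\frac{y^2}{t_1^2+y^2}-\frac{y^2}{t_2^2+y^2}\Big)\frac{\omega(y)}{|y|}\,dy
\ \ge\ \frac3{10\pi}\int_{t_1\le|y|\le t_2/2}\frac{\omega(y)}{|y|}\,dy .
\]
On the other hand,
\[
\sum_{a\le r\le b}\frac{r^2}{r^4+y^2}\le C\min\Big(\frac1{a^2},\frac1{|y|},\frac{b^2}{y^2}\Big).
\]
Integrate this against $\omega$. The ranges $|y|<t_1$ and $|y|>t_2/2$ contribute $O(\theta^2)$, and \eqref{eq:drop} follows.

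(4) At a regular fixed point $\varphi(t)/t\to\alpha(\xi)$ as $t\to0$, by the Julia--Wolff--Carath\'eodory theorem. Then \eqref{eq:total} is the case $\theta=1$, $a\to0$ of \eqref{eq:drop}. Conversely, suppose that $\varphi(t)=O(t)$. Then $\psi(t)\to0$, so $f(\xi+t)\to\xi$, and $\rho(f(\xi+t))/t$ is bounded. Hence $\xi$ is a regular fixed point.
\end{proof}

\section{\bf Approximation by complex hypersurfaces}

Fix $\lambda_0>1$, and call $\xi\in\partial\Hh^N$ {\sf admissible} if $\lambda(\xi,1)\ge\lambda_0$. Then $\lambda(\xi,r)\ge\lambda_0$ for all $r\le1$. In the lemmas and propositions of Sections 3--5, constants depend only on $N$ and $\lambda_0$ unless we say otherwise. They do not depend on $f$ or on an upper bound for the multipliers.

The fixed points of \eqref{eq:ost} are the points where the hypersurface $z=-w^2$ touches $\partial\Hh^2$. An approximate version of this holds for every map.

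\begin{proposition}\label{prop:surface}
There are $\eps_0,r_0\in(0,1)$ and $C$ with the following property. Suppose that $0$ is admissible, $r\le r_0$ and $\eps(0,r)\le\eps_0$. Then there is a holomorphic function $q$ on $\{|w|<4r\}$, with $|q|\le Cr^2$, such that for every $\eta\in B(0,r)$
\begin{equation}\label{eq:contact}
|z_\eta-q(w_\eta)|\le Cr^2\eps(\eta,r),\qquad|2\bar w_\eta-\nabla q(w_\eta)|\le Cr\sqrt{\eps(\eta,r)} .
\end{equation}
Moreover, for all $\eta,\eta'\in B(0,r)$,
\begin{equation}\label{eq:horizontal}
d(\eta,\eta')^2\le C|w_\eta-w_{\eta'}|^2+Cr^2\big(\eps(\eta,r)+\eps(\eta',r)\big).
\end{equation}
\end{proposition}

\begin{proof}
Conjugate by a dilation so that $r$ becomes $r_0$, a small constant to be chosen. Then $\lambda:=\lambda(0,1)\ge\lambda_0$. By Lemma \ref{lem:defect}(1), it is enough to prove \eqref{eq:contact} with $\eps_\eta:=\eps(\eta,1)$ in place of $\eps(\eta,r)$, assuming that $\eps(0,1)$ is small. We will obtain $q$ from one step of Newton's method for the equation $f(Z)=Z$.

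Let $g=(f_1/\lambda,f_2/\sqrt\lambda)$. This is a self-map of $\Hh^N$, and by Lemma \ref{lem:defect}(2) the point $g(1,0)$ is close to $(1,0)$. So $g$ and its derivatives are uniformly bounded near $(1,0)$. Consider the $n\times n$ matrix
\[
M=(\partial_zg_1)I-\lambda^{-1/2}\partial_wg_2 .
\]
At $(1,0)$ the number $\partial_zg_1$ is close to $1$. Schwarz's lemma, applied after a translation in the target, gives $\|\partial_wg_2(1,0)\|^2\le\rho(g(1,0))\le1$. Since $\lambda\ge\lambda_0>1$, the inverse $M^{-1}$ exists and is uniformly bounded on a neighborhood $U$ of $(1,0)$ of fixed size. On $U$ define a row vector and a function by
\[
G=-\tfrac12(\partial_wg_1)M^{-1},\qquad\Phi=\lambda^{-1}\big(f_1-z-2G(f_2-w)\big).
\]
Both are holomorphic and uniformly bounded.

Let $\eta\in B(0,r_0)$. Write $b=\bar w_\eta$, regarded as a row vector, and $Lh=\partial_wh+2(\partial_zh)b$. We estimate at the points $\eta+\zeta\in U$, where $\zeta$ ranges over a fixed small disk about $1$. At these points
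\[
f_2-w=\psi_\eta(\zeta),\qquad f_1-z-2b\psi_\eta(\zeta)=\varphi_\eta(\zeta)-\zeta,\qquad Lf_1-2bLf_2=\partial_wf_1^\eta(\zeta,0).
\]
The bound on $g$ gives $\lambda(\eta,1)\le C\lambda$. So, by Lemma \ref{lem:defect}(2), $\psi_\eta$ and $\psi_\eta'$ are $O(\sqrt{\lambda\eps_\eta})$, and
\[
\lambda(\partial_wg_1+2bM)-4(b\psi_\eta')b=Lf_1-2bLf_2=O(\lambda\sqrt{\eps_\eta}).
\]
Therefore $G-b=O(\sqrt{\eps_\eta})$. It follows that
\[
\Phi(\eta+\zeta)=\frac{\varphi_\eta(\zeta)-\zeta-2(G-b)\psi_\eta(\zeta)}{\lambda}=\frac{\lambda(\eta,1)-1}{\lambda}\,\zeta+O(\eps_\eta),
\]
and that
\[
\lambda L\Phi=(Lf_1-2bLf_2)-2(G-b)(Lf_2-I)-2\sum_j\psi_{\eta,j}LG_j=O(\lambda\sqrt{\eps_\eta}).
\]
By Cauchy's estimates in $\zeta$, on a smaller disk,
\begin{equation}\label{eq:Phi}
|\Phi-\zeta\Phi_z|+|\Phi_{zz}|\le C\eps_\eta,\qquad|L\Phi|+|L\Phi_z|\le C\sqrt{\eps_\eta}.
\end{equation}

Taking $\eta=0$, we see that $\Phi_z(1,0)$ is close to $1-1/\lambda$. So $|\Phi_z|$ is bounded below on a neighborhood of $(1,0)$ of fixed size. There we put $Q=z-\Phi/\Phi_z$, and we define $q(w)=Q(1,w)$. If $r_0$ is small, $q$ is holomorphic and bounded for $|w|<4r_0$. We have $(1,w_\eta)=\eta+\zeta$ with $\zeta=1-z_\eta$. At this point \eqref{eq:Phi} gives $Q=z_\eta+O(\eps_\eta)$ and
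\[
Q_z=\frac{\Phi\Phi_{zz}}{\Phi_z^2}=O(\eps_\eta),\qquad LQ=2b-\frac{L\Phi}{\Phi_z}+\frac{\Phi L\Phi_z}{\Phi_z^2}=2b+O(\sqrt{\eps_\eta}).
\]
Since $\partial_wQ=LQ-2Q_zb$, this proves \eqref{eq:contact}.

Finally, $\ell_\eta(\eta')=z_{\eta'}-z_\eta-2\bar w_\eta\cdot(w_{\eta'}-w_\eta)$, and $|D^2q|\le C$ for $|w|\le r$. So \eqref{eq:horizontal} follows from \eqref{eq:contact} and Taylor's formula.
\end{proof}

The next lemma says that a holomorphic function which is small at many points of small defect is small nearby. It is important that the loss is no worse than a square root.

\begin{lemma}\label{lem:small}
For every $\gamma\in(0,1)$ there is $s_0(\gamma)\in(0,\frac14)$ such that the following holds for $0<s\le s_0(\gamma)$, with a constant $C_s$ that also depends on $s$ and $\gamma$. Let $r\le sr_0$ and $\sigma>0$. Let $Y\subset B(\xi,r)$ be a Borel set of admissible points with $\eps(\eta,r)\le\sigma$ for all $\eta\in Y$. Suppose there is a measure $\mu$ with
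\[
\mu(Y)\ge\gamma r^n,\qquad\mu(B(y,t))\le t^n\quad\text{for all $y$ and all $t\ge\sqrt\sigma\,r$.}
\]
If $h$ is holomorphic on $\{|w-w_\xi|<r/s\}$ and $|h|\le1$, then
\[
\sup_{|w-w_\xi|\le2r}|h|\le C_s\sqrt m,\qquad\text{where}\quad m=\sigma+\sup_{\eta\in Y}\big(|h(w_\eta)|+\sqrt\sigma\,r|\nabla h(w_\eta)|\big).
\]
\end{lemma}

\begin{proof}
Constants $C,c$ without a subscript are independent of $s$ and $\gamma$. Put $u=s^{-2}\sqrt\sigma$. We may assume that $m\le1$, $u\le1$ and $s^{-2}\sigma\le\eps_0$, since otherwise the conclusion is trivial.

Translate a point of $Y$ to $0$, apply Proposition \ref{prop:surface} at scale $r/s$, and then dilate so that $r=1$. Now $Y\subset B(0,2)$, and it is enough to estimate $h$ for $|w|\le3$. The function $q$ satisfies $|D^2q|\le C$ and $|D^3q|\le Cs$ for $|w|\le1/s$. For $\eta,\eta'\in Y$ we have
\[
|2\bar w_\eta-\nabla q(w_\eta)|\le Cu,\qquad d(\eta,\eta')\le C(|w_\eta-w_{\eta'}|+u).
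\]
In particular $|\nabla q(0)|\le Cu$. By Takagi's factorization of symmetric matrices, we can make a unitary change of $w$ so that $D^2q(0)$ is diagonal with nonnegative entries. Put
\[
\Theta(w)=w+\tfrac12\big(\nabla q(w)-\nabla q(0)\big).
\]
Then $\|D\Theta(0)^{-1}\|\le1$, and $\|D\Theta(w)-D\Theta(0)\|\le\frac12$ for $|w|\le c/s$, where $c\le\frac12$. So $\Theta$ has a $2$-Lipschitz inverse on this ball, and its image contains $\{|x|<c/(2s)\}$. The function $\tilde h=h\circ\Theta^{-1}$ is holomorphic there, and $|\tilde h|\le1$. Also
\[
\Theta(w_\eta)=2\rea w_\eta+O(u),\qquad\eta\in Y .
\]

Let $\Omega$ be the $u$-neighborhood in $\R^n$ of $\{2\rea w_\eta:\eta\in Y\}$. It lies in the ball of radius $5$. If $x\in\Omega$, then $\Theta^{-1}(x)$ is within $Cu$ of some $w_\eta$, so $|\tilde h(x)|\le C_sm$ by Taylor's formula. If $|2\rea w_\eta-2\rea w_{\eta'}|\le u$, then $d(\eta,\eta')\le Cu$. By the hypotheses on $\mu$, a maximal $u$-separated set of points $2\rea w_\eta$ therefore has at least $c\gamma u^{-n}$ elements. Hence $\Omega$ has Lebesgue measure at least $c\gamma$.

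We now use the Remez inequality of Brudnyi and Ganzburg \cite{BG}: if $\Omega$ is a measurable subset of a convex body $V\subset\R^n$ and $P$ is a polynomial of degree at most $j$, then $\sup_V|P|\le(4n|V|/|\Omega|)^j\sup_\Omega|P|$. Let $D\subset\C^n$ be a ball about $0$, of fixed radius at least $5$, that contains $\Theta(\{|w|\le3\})$. Together with Bernstein's estimate for the growth of polynomials away from a real cube, the Remez inequality gives
\[
\sup_D|P|\le\Gamma^j\sup_\Omega|P|,
\]
where $\Gamma\ge2$ depends on $\gamma$ but not on $s$. The Taylor polynomial $P_j$ of $\tilde h$ of degree $j$ satisfies $|\tilde h-P_j|\le2(Cs)^{j+1}$ on $D$. Choose $s_0$ so that $Cs_0\le\Gamma^{-2}$, and choose $j\ge0$ with $\Gamma^{-2(j+1)}<m\le\Gamma^{-2j}$. Then
\[
\sup_D|\tilde h|\le\Gamma^j(C_sm+2m)+2m\le(C_s+4)\sqrt m. \qedhere
\]
\end{proof}

The last lemma of this section is the source of the exponential in Theorem \ref{thm:main}. It makes no assumption on the defect at $\xi$.

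\begin{lemma}\label{lem:rigid}
For $\gamma,\delta\in(0,1)$ there is a constant $C_{\gamma,\delta}$ with the following property. Let $r,\sigma,\xi,Y,\mu$ be as in Lemma \ref{lem:small}, with $s=s_0(\gamma)$. Suppose that $\xi$ is an admissible regular fixed point, and that for some $K\ge1$
\[
\alpha(\xi)\le K\lambda(\xi,r),\qquad\sigma\le e^{-C_{\gamma,\delta}K}.
\]
Then $\lambda(\xi,\delta r)\le e^\delta\lambda(\eta,r)$ for all $\eta\in Y$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\gamma$. Normalize so that $\xi=0$ and $r=1$. Put $\lambda=\lambda(0,1)\ge1$ and $P=f_1/\lambda$. Since $\rea P>0$ and $|P(1,0)|=1$, the function $P$ is uniformly bounded on compact sets. Hence $\lambda(\eta,1)\le C\lambda$ for $\eta\in Y$. We have $f_1(\eta+\zeta)=z_\eta+\varphi_\eta(\zeta)+2\psi_\eta(\zeta)\cdot\bar w_\eta$, so Lemma \ref{lem:defect}(2) gives
\begin{equation}\label{eq:affine}
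P(\eta+\zeta)=\frac{z_\eta+\lambda(\eta,1)\zeta}\lambda+O(\sqrt\sigma),\qquad\eta\in Y,
\end{equation}
for $\zeta$ in compact subsets of $\Hh$. The function
\[
W(Z)=\frac{P(Z)-2P(Z+1)+P(Z+2)}{4(1+P(Z))(1+P(Z+1))(1+P(Z+2))}
\]
is holomorphic on $\Hh^N$, and $|W|\le1$. For $|z-2s^{-2}|\le1$ we can apply Lemma \ref{lem:small} to $W(z,\cdot)$. By \eqref{eq:affine} we have $m\le C\sqrt\sigma$, so $|W(z,0)|\le C\sigma^{1/4}$ for these $z$. Hadamard's three circles theorem, transferred to $\Hh$, now gives for small $\sigma$
\begin{equation}\label{eq:circles}
|W(t,0)|\le(C\sigma^{1/4})^{ct},\qquad0<t\le1 .
\end{equation}
By the monotonicity of the local multiplier we also have $|P(t,0)|\le Kt$.

Suppose the lemma is false. Then there is a sequence of counterexamples, indexed by $j$, with $K_j^{-1}\log(1/\sigma_j)\to\infty$ and with points $\eta_j\in Y_j$ at which the conclusion fails. Choose $t_j>0$ with $K_jt_j\to0$ and $t_j\log(1/\sigma_j)\to\infty$. Along a subsequence, $P_j\to P_\infty$, $\eta_j\to\eta$, and $\lambda_j(\eta_j,1)/\lambda_j(0,1)\to a'$. The function $p(\zeta)=P_\infty(\zeta,0)$ satisfies $\rea p\ge0$, $|p(1)|=1$ and
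\[
p(\zeta)-2p(\zeta+1)+p(\zeta+2)=0 .
\]
Thus $p(\zeta+1)-p(\zeta)=\lim_{k\to\infty}p(\zeta+k)/k=a$, where $a\ge0$ is the angular derivative of $p$ at infinity. The function $p(\zeta)-a\zeta$ is $1$-periodic with nonnegative real part. It extends to an entire function, so it is a constant, equal to $2p(1)-p(2)$.

By \eqref{eq:circles}, $W_j(t_j,0)\to0$. Also $P_j(t_j,0)\to0$. Hence $2p(1)-p(2)=0$, and so $p(\zeta)=\zeta$. In particular $\lambda_j(0,\delta)/\lambda_j(0,1)\to1$.

By \eqref{eq:affine}, $P_\infty(\eta+t)=a't+\text{const}$. The Kobayashi distance between $\eta+t$ and $(t,0)$ tends to $0$ as $t\to\infty$, so $a'=1$ by Schwarz's lemma. Therefore $\lambda_j(0,\delta)/\lambda_j(\eta_j,1)\to1$, a contradiction.
\end{proof}

\section{\bf Measures on sets of small defect}

For a finite measure $\nu$ on $\C^n$, the Jones numbers are defined by
\[
\beta_\nu(x,t)^2=\inf_V\ t^{-n-2}\int_{|y-x|<t}\dist(y,V)^2\,d\nu(y),
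\]
where $V$ runs over real affine planes of dimension $n$. We need the following result, whose second part is originally due to Azzam and Tolsa \cite{AT}.

\begin{theorem}[Edelen--Naber--Valtorta, {\cite[Section 2]{ENV}}]\label{thm:ENV}
Let $\nu$ be a finite Borel measure concentrated on a subset $S$ of an open ball of radius $R$ in $\C^n$.
\begin{enumerate}
\item Suppose that for each $x\in S$ there is $t_x\in(0,R)$ with $\int_{t_x}^{2R}\beta_\nu(x,t)^2\,dt/t\le M$. Then there is $S'\subset S$ such that $\sum_{x\in S'}t_x^n\le c(n)R^n$ and the complement of $\bigcup_{x\in S'}\{|y-x|<t_x\}$ has measure at most $c(n)MR^n$.
\item Suppose that for $\nu$-almost every $x$ we have $\int_0^{2R}\beta_\nu(x,t)^2\,dt/t<\infty$ and
\[
0<\limsup_{t\to0}t^{-n}\nu\{|y-x|<t\}<\infty .
\]
Then $\nu$ is concentrated on countably many Lipschitz images of subsets of $\R^n$.
\end{enumerate}
\end{theorem}

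Given a measure $\mu$ on $\partial\Hh^N$ and numbers $R,\gamma>0$, define the {\sf stopping radius} $\tau(\xi)$ to be the largest $r=2^{-j}R$, $j\ge0$, with $\mu(B(\xi,r))\le\gamma r^n$. Put $\tau(\xi)=0$ if there is no such $r$.

\begin{proposition}\label{prop:key}
There are $\gamma,\delta_0,R_0\in(0,\frac14)$ with the following property. Let $0<R\le R_0$ and $0\le r_*\le R$. Let $F$ be a compact set of admissible points contained in a ball of radius $R$, and let $\mu$ be a measure on $F$ with
\begin{equation}\label{eq:growth}
\mu(B(y,t))\le t^n\qquad\text{for all $y$ and all $t\ge r_*$.}
\end{equation}
Put $\tilde\eps(\xi,r)=\eps(\xi,r)+(r_*/r)^2$, and suppose that
\begin{equation}\label{eq:pinch}
\sum_{\tau(\xi)\le r\le R}\tilde\eps(\xi,r)\le\delta_0\qquad\text{for all }\xi\in F .
\end{equation}
\begin{enumerate}
\item If $r_*>0$, then $\mu(F)\le R^n/4$.
\item If $r_*=0$ and $\mu(F)>R^n/4$, then $\pr_*\mu$ gives positive mass to some Lipschitz image of a subset of $\R^n$.
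\end{enumerate}
\end{proposition}

\begin{proof}
We will choose $\gamma$ first, then $s\le s_0(\gamma)$, and then $\delta_0$ and $R_0$. The constants $C$ and $C_1$ do not depend on these choices, while $C_s$ may depend on $s$ and $\gamma$. All radii $r$ in this proof have the form $2^jR$ with $j$ an integer.

Let $\nu=\pr_*\mu$. Let $\tau'\ge\tau$ be the stopping radius defined with $2^n\gamma$ in place of $\gamma$. For $\xi,\eta\in F$,
\begin{equation}\label{eq:neighbor}
\tau'(\xi)<r\le R\ \text{ and }\ d(\xi,\eta)\le r\quad\Longrightarrow\quad\tau(\eta)\le r .
\end{equation}
Indeed, $\mu(B(\eta,r'))\ge\mu(B(\xi,r'/2))>\gamma r'^n$ whenever $2r\le r'\le R$. Note also that $\tau\ge r_*$ on $F$, by \eqref{eq:pinch}.

\smallskip
{\it Step 1. The projection.} Let $\xi,\eta\in F$ with $d(\xi,\eta)>\tau'(\xi)$, and take $r$ with $d(\xi,\eta)\le r<2d(\xi,\eta)$. Then $r<4R$. By \eqref{eq:pinch}, \eqref{eq:neighbor} and Lemma \ref{lem:defect}(1), both $\eps(\xi,r)$ and $\eps(\eta,r)$ are at most $16\delta_0$. For small $\delta_0$, \eqref{eq:horizontal} gives $d(\xi,\eta)\le C_1|w_\xi-w_\eta|$, where we take $C_1\ge2$ to be a power of $2$. Hence
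\begin{equation}\label{eq:proj}
\{\eta\in F:|w_\eta-w_\xi|<t\}\subset B(\xi,C_1t)\qquad\text{for }\xi\in F,\ t\ge\tau'(\xi)/C_1 .
\end{equation}
Put $R_1=8C_1R$ and
\begin{align*}
b(\xi,r)^2&=\inf_V\,r^{-n-2}\int_{B(\xi,r)}\dist(w_\eta,V)^2\,d\mu(\eta),\\
a(\xi,r)&=r^{-n}\int_{B(\xi,r)}\tilde\eps(\eta,r)\,d\mu(\eta).
\end{align*}
By \eqref{eq:proj},
\[
J(\xi):=\int_{\tau'(\xi)/C_1}^{4R}\beta_\nu(w_\xi,t)^2\,\frac{dt}t\le C\sum_{\tau'(\xi)<r\le R_1}b(\xi,r)^2 .
\]
For $R<r\le R_1$ we have $\tilde\eps(\cdot,r)\le C\delta_0$ on $F$, and so $a(\xi,r)\le C\delta_0$.

\smallskip
{\it Step 2. Flatness at one scale.} Fix $\xi\in F$ and translate it to $0$. For $\tau'(\xi)<r\le R_1$, let $q_r$ be the function given by Proposition \ref{prop:surface} at scale $r/s$. It exists if $\delta_0$ and $R_0$ are small. Put
\[
\kappa(r)=r\sup_{|w|\le r}|D^3q_r| .
\]
By Cauchy's estimates $\kappa(r)\le Cs$. For $\eta\in B(0,r)$, \eqref{eq:contact} gives
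\[
|2\bar w_\eta-\nabla q_r(0)-D^2q_r(0)w_\eta|\le Cr\kappa(r)+C_sr\sqrt{\eps(\eta,r)} .
\]
Choose unitary coordinates in which $D^2q_r(0)$ is diagonal and nonnegative, and take imaginary parts. The coefficient of $\ima w_\eta$ is $-(2I+D^2q_r(0))$. So the right side bounds the distance from $w_\eta$ to a fixed plane $\{\ima w=\text{const}\}$. Therefore
\begin{equation}\label{eq:flat}
b(\xi,r)^2\le C\kappa(r)^2+C_sa(\xi,r).
\end{equation}

\smallskip
{\it Step 3. Comparison of scales.} Let $\tau'(\xi)<r\le R$ and $\sigma>a(\xi,r)/\gamma$. Put
\[
Y=\{\eta\in F\cap B(\xi,r):\tilde\eps(\eta,r)\le\sigma\}.
\]
Since $\mu(B(\xi,r))>2\gamma r^n$, Chebyshev's inequality gives $\mu(Y)\ge\gamma r^n$. In particular $Y$ is not empty, so $r_*\le\sqrt\sigma\,r$.

The function $h=cs^2r^{-2}(q_r-q_{2r})$ is bounded by $1$ for $|w|<r/s$, if $c$ is a small constant. By \eqref{eq:contact}, $|h(w_\eta)|\le C_s\sigma$ and $r|\nabla h(w_\eta)|\le C_s\sqrt\sigma$ for $\eta\in Y$. Lemma \ref{lem:small} gives $|h|\le C_s\sqrt\sigma$ for $|w|\le2r$. We apply Cauchy's estimates and let $\sigma$ decrease to $a(\xi,r)/\gamma$. The result is
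\[
\kappa(r)\le\tfrac12\kappa(2r)+C_s\sqrt{a(\xi,r)},\qquad\text{so}\qquad\kappa(r)^2\le\tfrac12\kappa(2r)^2+C_sa(\xi,r).
\]
Summing over $r$ and using \eqref{eq:flat}, we obtain
\begin{equation}\label{eq:jones}
J(\xi)\le Cs^2+C_s\delta_0+C_s\Sigma(\xi),\qquad\text{where}\quad\Sigma(\xi)=\sum_{\tau'(\xi)<r\le R}a(\xi,r).
\end{equation}
By Fubini's theorem, \eqref{eq:neighbor}, \eqref{eq:growth} and \eqref{eq:pinch},
\begin{equation}\label{eq:fubini}
\int\Sigma\,d\mu\le\int\sum_{\tau(\eta)\le r\le R}\tilde\eps(\eta,r)\frac{\mu(B(\eta,r))}{r^n}\,d\mu(\eta)\le\delta_0R^n .
\end{equation}

\smallskip
{\it Step 4. Conclusion.} By \eqref{eq:fubini}, the set where $\Sigma>\sqrt{\delta_0}$ has measure at most $\sqrt{\delta_0}R^n$. Let $F'$ be a compact subset of $\{\xi\in F:\tau'(\xi)>0,\ \Sigma(\xi)\le\sqrt{\delta_0}\}$. Apply Theorem \ref{thm:ENV}(1) to the measure $\pr_*(\mu|_{F'})\le\nu$ in a ball of radius $2R$. For each point of $\pr(F')$ we choose a preimage $\xi\in F'$ and use the radius $\tau'(\xi)/C_1$. By \eqref{eq:jones} we can take $M=Cs^2+C_s\sqrt{\delta_0}$. By \eqref{eq:proj}, each of the resulting balls has measure at most $\mu(B(\xi,\tau'(\xi)))\le2^n\gamma\tau'(\xi)^n$. Since $F'$ is arbitrary,
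\[
\mu\{\tau'>0\}\le\big(C\gamma+Cs^2+C_s\sqrt{\delta_0}\big)R^n .
\]
We choose $\gamma$, $s$ and $\delta_0$, in this order, so that the right side is at most $R^n/4$.

If $r_*>0$, then $\tau'>0$ on $F$, and (1) follows. In case (2), the set $\{\tau'=0\}$ has positive measure. By \eqref{eq:jones} and \eqref{eq:fubini} it contains a compact set $F''$ of positive measure on which $J<\infty$. At each point of $\pr(F'')$ the upper $n$-density of $\nu$ is positive because $\tau'=0$, and it is finite by \eqref{eq:proj} and \eqref{eq:growth}. By the Lebesgue--Besicovitch density theorem, the same is true almost everywhere for the restriction of $\nu$ to $\pr(F'')$. Theorem \ref{thm:ENV}(2), applied to this restriction, proves (2).
\end{proof}

\section{\bf Size and rectifiability of the set of repelling fixed points}

We keep the constants $\gamma,\delta_0,R_0$ of Proposition \ref{prop:key}.

\begin{proposition}\label{prop:count}
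There are $C$ and $R_2>0$ with the following property. Let $A>1$ and $0<r_*\le R\le R_2$. Let $S$ be an $r_*$-separated set of admissible points of $\cR_A(f)$, contained in a ball of radius $R$. Then $\#S\le e^{CA}(R/r_*)^n$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,\frac12)$ with $C(2\delta+\delta^2)\le\delta_0/2$, where $C$ is the constant in \eqref{eq:drop}. Put $\gamma'=2^{-n}\gamma$ and $R_2=\min(R_0,\delta,s_0(\gamma')r_0/2)$. For $K>0$ define
\[
\Lambda(K)=\sup_{x\in\partial\Hh^N,\ r_*\le t\le R_2}\Big(\frac{r_*}t\Big)^n\#\{\xi\in S\cap B(x,t):\lambda(\xi,t/\delta)\ge A/K\}.
\]
This is finite, because $S$ is finite. It vanishes for $K<1$, and $(r_*/R)^n\#S\le\Lambda(A)$.

\begin{claim}\label{claim:rec}
There is a constant $C_*$ such that $\Lambda(K)\le e^{C_*K}\big(1+\Lambda(e^{-\delta}K)\big)$ for all $K\ge1$.
\end{claim}

Assuming the claim, we apply it to $K=A,e^{-\delta}A,e^{-2\delta}A,\dots$ and get
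\[
1+\Lambda(A)\le\exp\Big(\frac{(C_*+1)A}{1-e^{-\delta}}\Big),
\]
which proves the proposition.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:rec}]
Write $\Lambda=\Lambda(K)$ and $\Lambda'=\Lambda(e^{-\delta}K)$, and suppose that $\Lambda>e^{C_*K}(1+\Lambda')$. We will reach a contradiction when $C_*$ is large. Choose a ball, whose radius we now call $R$, such that $r_*\le R\le R_2$ and the set
\[
F=\{\xi\in S\cap B(x,R):\lambda(\xi,R/\delta)\ge A/K\}
\]
has at least $\frac12\Lambda(R/r_*)^n$ points. Let $\mu$ give mass $r_*^n/\Lambda$ to each point of $F$. Then $\mu(F)\ge R^n/2$. The growth condition \eqref{eq:growth} holds by the definition of $\Lambda$ and the monotonicity of $\lambda$.

Let $\tau$ be the stopping radius of $\mu$. Since $S$ is $r_*$-separated, we have $\mu(B(y,t))\le\gamma t^n$ for $r_*\le t\le c\Lambda^{1/(2N)}r_*$. Hence $R$ is above this range, and
\begin{equation}\label{eq:bottom}
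r_*/\tau(\xi)\le C\Lambda^{-1/(2N)}\le Ce^{-C_*K/(2N)},\qquad\xi\in F.
\end{equation}

Call $\xi\in F$ {\sf good} if $\lambda(\xi,\delta\tau(\xi))\le e^{2\delta}A/K$, and {\sf bad} otherwise. Good points satisfy \eqref{eq:pinch}, by \eqref{eq:drop} with $\theta=\delta$ and by \eqref{eq:bottom}. Restricting a measure can only increase its stopping radius. So Proposition \ref{prop:key}(1) applies to the restriction of $\mu$ to the good points, and they have total mass at most $R^n/4$. It remains to show that the bad points have smaller mass than that.

Suppose that $\delta^{-2}r_*\le r\le R$. Cover a ball $B(y,2r)$ by boundedly many balls of radius $\delta^2r$. The definition of $\Lambda'$ gives
\begin{equation}\label{eq:thin}
\mu\{\eta\in B(y,2r):\lambda(\eta,\delta r)\ge e^\delta A/K\}\le C\frac{\Lambda'}\Lambda r^n .
\end{equation}
By \eqref{eq:bottom}, this applies to every value $r$ of $\tau$.

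Let $\sigma=\exp(-C_{\gamma',\delta/2}K)$, with the constant of Lemma \ref{lem:rigid}. Let $\xi$ be bad and $r=\tau(\xi)$. We claim that
\begin{equation}\label{eq:many}
\mu\{\eta\in B(\xi,2r):\eps(\eta,2r)>\sigma\}\ge\gamma r^n .
\end{equation}
First, $\mu(B(\xi,2r))\ge2\gamma r^n$. For $r<R$ this follows from the definition of $\tau$, and for $r=R$ the ball contains $F$. So if \eqref{eq:many} fails, the set $Y=\{\eta\in F\cap B(\xi,2r):\eps(\eta,2r)\le\sigma\}$ has mass at least $\gamma r^n=\gamma'(2r)^n$. We have $r_*\le\sqrt\sigma\,r$ by \eqref{eq:bottom}, and $\alpha(\xi)\le A\le K\lambda(\xi,2r)$. Lemma \ref{lem:rigid}, at scale $2r$ and with $\delta/2$ in place of $\delta$, shows that for all $\eta\in Y$
\[
\lambda(\eta,\delta r)\ge\lambda(\eta,2r)\ge e^{-\delta/2}\lambda(\xi,\delta r)\ge e^\delta A/K .
\]
This contradicts \eqref{eq:thin} when $C_*$ is large, and \eqref{eq:many} is proved.

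For each dyadic $r\le R$, choose a maximal $r$-separated set $\{\xi_i\}$ of bad points with $\tau=r$. The balls $B(\xi_i,2r)$ have bounded overlap and cover all bad points with $\tau=r$. We compare \eqref{eq:thin} with \eqref{eq:many} in each of these balls, sum over $i$ and $r$, and use \eqref{eq:total}. The mass of the bad points is at most
\[
C\frac{\Lambda'}\Lambda\sum_{0<r\le R}\mu\{\eta:\eps(\eta,2r)>\sigma\}
\le C\frac{\Lambda'}{\Lambda\sigma}\int\sum_{0<r\le2R}\eps(\eta,r)\,d\mu(\eta)
\le C\frac{\Lambda'}{\Lambda\sigma}(1+\log K)R^n .
\]
For large $C_*$, independent of $K$, this is less than $R^n/4$. Hence $\mu(F)<R^n/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (2) and (3)]
Let $\xi_0$ be a boundary point that is not a regular fixed point with multiplier $\le1$. Pass to $\Hh^N$ so that $\xi_0$ is finite. By Lemma \ref{lem:defect}(4), $\lambda(\xi_0,r)>1$ for some $r$, and after a dilation we may take $r=1$. By continuity, all points near $\xi_0$ are admissible for some $\lambda_0>1$. By \eqref{eq:cayley}, $d$ and $d_\B$ are comparable near $\xi_0$. Proposition \ref{prop:count}, applied to maximal separated sets, gives the covering estimate in a neighborhood of $\xi_0$ that does not depend on $A$. By compactness we get the covering estimate in (3), and hence the one in (2) for elliptic maps.

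Now let $f$ be hyperbolic, with Denjoy--Wolff point $\infty$ of multiplier $c<1$. Julia's lemma gives $\rho\circ f\ge\rho/c$, so $\lambda(\xi,r)\ge1/c$ for all $\xi$ and $r$. By dilation, Proposition \ref{prop:count} then holds for all $R$. For $j\ge0$, the shell $\{4^j\le|1+z_\xi|<4^{j+1}\}$ lies in $B(0,2^{j+1})$, and on it $d_\B\le\sqrt2\,4^{-j}d$. The shells with $2\cdot4^{-j}\le r^2$ lie in a single $d_\B$-ball of radius $r$ about $\infty$. In each of the other shells, $\cR_A(f)$ is covered by $Ce^{CA}(2^{-j}/r)^n$ $d_\B$-balls of radius $r$. The sum over $j$ converges because $n\ge1$.

In all cases the covering estimate bounds the $\cH^n$ measure by a constant times $e^{CA}$. Summing over the sets $\{j<\alpha\le j+1\}$ shows that the integral is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (1)]
We work in $\Hh^N$ and ignore the point $\infty$. Call a compact set $F$ a {\sf regular piece} if it consists of admissible points of some $\cR_A(f)$ and there is $R_F\in(0,R_0]$ with $\operatorname{diam}F\le R_F$ and
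\[
\sum_{0<r\le R}\eps(\xi,r)\le\delta_0\qquad\text{for all }\xi\in F,\ R\le R_F .
\]
By Lemma \ref{lem:defect}, these conditions on $\xi$ are closed. The same lemma shows that $\cR(f)$ is a countable union of sets, each of which is a regular piece for some $\lambda_0>1$ after a dilation.

Let $F$ be a regular piece. It has finite $\cH^n$ measure by Proposition \ref{prop:count}. As in Step 1 above, \eqref{eq:horizontal} shows that $\pr$ is bi-Lipschitz on $F$. So it is enough to prove that $\pr(F)$ is countably $n$-rectifiable.

If it is not, it contains a compact purely $n$-unrectifiable set $P$ with $\cH^n(P)>0$ \cite[Chapter 15]{Ma}. By Frostman's lemma, $P$ carries a nonzero measure that gives mass at most $t^n$ to every ball of radius $t$. Let $\mu_0$ be its lift to $F$, and put
\[
\Lambda=\sup_{y,\ 0<t\le R_F}t^{-n}\mu_0(B(y,t))\in(0,1].
\]
Choose a ball $B(x,R)$ with $R\le R_F$ and $\mu_0(B(x,R))\ge\Lambda R^n/2$. Then Proposition \ref{prop:key}(2) applies to $\mu=\Lambda^{-1}\mu_0|_{B(x,R)}$. Since $\pr_*\mu$ is absolutely continuous with respect to $\cH^n|_P$, some Lipschitz image of a subset of $\R^n$ meets $P$ in positive measure. This is a contradiction.
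\end{proof}

\section{\bf Tangent maps and stable sets}

Let $\xi\in\partial\Hh^N$ be a BRFP with multiplier $\alpha$, and put $f^{\xi,r}=\Delta_{1/r}\circ f^\xi\circ\Delta_r$. By Lemma \ref{lem:defect}, $f^{\xi,r}(\zeta,0)\to(\alpha\zeta,0)$ as $r\to0$. So every sequence $r_j\to0$ has a subsequence along which $f^{\xi,r_j}$ converges to a self-map $g$ of $\Hh^N$. We call $g$ a {\sf tangent map} of $f$ at $\xi$. The defect of a map $g$ is denoted by $\eps_g$.

\begin{lemma}\label{lem:tangent}
Let $g$ be a holomorphic self-map of $\Hh^N$. Suppose there are $\alpha>1$, a complex subspace $W\subset\C^n$ (possibly zero) and a unitary map $U$ of $W$ such that
\begin{equation}\label{eq:slice}
g(z,w)=(\alpha z,\sqrt\alpha\,Uw)\qquad\text{whenever }w\in W .
\end{equation}
Let $E=\{\eta:\eps_g(\eta,1)=0\}$, and let $V$ be the real span of $\pr(E)$. Then the Hermitian product is real on $V$, and $\dim_\R V\le n-\dim_\C W$. Every $\eta\in E$ satisfies $z_\eta=|w_\eta|^2$ and $g(\eta+\zeta)=\eta+\alpha\zeta$.
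\end{lemma}

\begin{proof}
Let $\eta\in E$. By Lemma \ref{lem:defect}, the defect at $\eta$ vanishes at all scales, and $g(\eta+\zeta)=\eta+\lambda\zeta$ for some $\lambda>0$. The Kobayashi distance between $\eta+t$ and $(t,0)$ tends to $0$ as $t\to\infty$, so $\lambda=\alpha$.

At $0$ the local multiplier is $\alpha$ and the defect is zero at every scale. So, by dilation, Proposition \ref{prop:surface} gives a function $q_r$ for every $r>0$. It satisfies $q_r(0)=0$ and $\nabla q_r(0)=0$, and for $|w|\le r$ we have $|D^2q_r|\le C$ and $|D^3q_r|\le C/r$. Along a sequence $r\to\infty$ these functions converge to a quadratic form $q$, with $z_\eta=q(w_\eta)$ and $2\bar w_\eta=\nabla q(w_\eta)$ for all $\eta\in E$. Then $2\bar v=\nabla q(v)$ for all $v\in V$. Hence $\bar v\cdot v'$ is symmetric in $v,v'\in V$, so it is real, and $q(v)=|v|^2$.

By Schwarz's lemma, $|g_2(t,w)|\le C\sqrt t$ for $|w|\le\sqrt t/2$. Also $g_2(t,0)=0$. By Cauchy's estimates, $g_2(t,\cdot)$ converges along a sequence $t\to\infty$ to a complex linear map. This map is the identity on $V$ and equals $\sqrt\alpha\,U$ on $W$. Therefore $(V+iV)\cap W=\{0\}$. Finally $\dim_\C(V+iV)=\dim_\R V$, because the Hermitian product is real on $V$.
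\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
By Egorov's theorem, it is enough to consider a regular piece $F$ on which $\eps(\cdot,r)\to0$ uniformly as $r\to0$. The set $\pr(F)$ is rectifiable and has finite measure. So for almost every $\xi\in F$ it has a tangent plane $V_0$ at $w_\xi$, of real dimension $n$, and
\[
\dist(w_\xi+rv,\pr(F))=o(r)\qquad\text{for every }v\in V_0;
\]
see \cite[Chapters 15 and 16]{Ma}. Translate such a point $\xi$ to $0$, and let $g=\lim f^{\xi,r_j}$ be any tangent map.

Given $v\in V_0$, choose $\eta_j\in F$ with $w_{\eta_j}/r_j\to v$. Since $\pr$ is bi-Lipschitz on $F$, a subsequence of $\Delta_{1/r_j}(\eta_j)$ converges to a point $\eta$ with $w_\eta=v$. By continuity of the defect, $\eps_g(\eta,1)=\lim\eps(\eta_j,r_j)=0$. Lemma \ref{lem:tangent}, with $W=\{0\}$, shows that the Hermitian product is real on $V_0$ and that
\[
g(z,v)=\big(\alpha z-(\alpha-1)|v|^2,\ v\big),\qquad v\in V_0 .
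\]
After a unitary change that depends only on $V_0$, we have $V_0=i\R^n$, so that $|v|^2=-v\cdot v$. By the identity principle $g(z,w)=(\alpha z+(\alpha-1)w\cdot w,w)$. All tangent maps at $\xi$ are thus equal to this one, and the theorem follows.
\end{proof}

\begin{lemma}\label{lem:slice}
If $k(\xi)\ge k$, then every tangent map $g$ at $\xi$ satisfies \eqref{eq:slice} with $\alpha=\alpha(\xi)$ and $\dim W=k-1$.
\end{lemma}

\begin{proof}
A unitary map has invariant subspaces of all dimensions, so we may assume that $k(\xi)=k$. Let $\xi=0$ and $g=\lim f^{\xi,r_j}$, and take $\Psi$ and $\vartheta$ from Theorem \ref{thm:premodel}. The backward orbit $Z_m=\Psi(\vartheta^{-m}(0))$ has bounded step and tends to $0$. Such an orbit stays in a Kor\'anyi region $\{|z|\le C\rho(z,w)\}$; see \cite{Os} and \cite[Lemma 3]{AG}. Because the step is bounded, so are the ratios $\rho(Z_m)/\rho(Z_{m+1})$. Hence there are $m_j\to\infty$ such that the points $\Delta_{1/r_j}(Z_{m_j})$ stay in a compact subset of $\Hh^N$.

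A subsequence of $\Delta_{1/r_j}\circ\Psi\circ\vartheta^{-m_j}$ converges to a holomorphic map $\iota:\B^k\to\Hh^N$ with $g\circ\iota=\iota\circ\vartheta$. By Theorem \ref{thm:premodel}, $\iota$ is an isometry for the Kobayashi distance. So its image corresponds to a $k$-dimensional affine slice of the ball, and $g$ restricts to an automorphism of that slice.

Since $g(\zeta,0)=(\alpha\zeta,0)$, all forward orbits of $g$ tend to $\infty$, and $\rho\circ g\ge\alpha\rho$ by Julia's lemma. The slice therefore passes through $\infty$, and it has the form $\{(z,w)\in\Hh^N:w\in W\}$ for an affine subspace $W$ of dimension $k-1$. The points $\iota(\vartheta^{-m}(0))$ lie in the same Kor\'anyi region as before, and $\rho$ tends to zero along them. So they converge to $0$, and $0\in W$. An automorphism of this slice which takes $(\zeta,0)$ to $(\alpha\zeta,0)$ has the form \eqref{eq:slice}.
\end{proof}

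\begin{proof}[Proof of Theorem \ref{thm:strata}]
We use the standard stratification argument of geometric measure theory. By countable decomposition, it is enough to treat the set $X$ of admissible $\xi\in\cR_A(f)$ with $k(\xi)\ge k$, for fixed $\lambda_0$ and $A$. The maps $g$ satisfying \eqref{eq:slice} with $\alpha\in[\lambda_0,A]$ and $\dim W=k-1$ form a compact family.

Fix $\theta\in(0,1)$. By Lemma \ref{lem:tangent}, compactness and continuity of the defect, there are $\delta>0$ and a neighborhood $\mathcal U$ of this family with the following property. For every $g\in\mathcal U$, the set
\[
\{w_\eta:\eta\in B(0,1),\ \eps_g(\eta,1)\le\delta\}
\]
lies within distance $\theta$ of a real subspace of dimension at most $N-k$. We may assume that $\delta\le\delta_0$.

By Lemma \ref{lem:slice}, for each $\xi\in X$ we have $f^{\xi,r}\in\mathcal U$ and $\eps(\xi,r)\le\delta$ for all small $r$. Let $X_j$ be the set of $\xi\in X$ for which this holds whenever $r\le1/j$. For $\xi\in X_j$ and all $r$ below a threshold depending on $j$, the set $\pr(X_j\cap B(\xi,r))$ lies within $\theta r$ of a plane of dimension $N-k$. By \eqref{eq:horizontal}, $\pr$ is bi-Lipschitz on $X_j\cap B(\xi,r)$ with a constant independent of $\theta$. So this set is covered by $C\theta^{-(N-k)}$ balls of radius $\theta r$ centered on $X_j$. Iterating, we get
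\[
\dim X_j\le N-k+\frac{\log C}{\log(1/\theta)} .
\]
The same bound holds for $X=\bigcup X_j$. Now let $\theta\to0$. Sharpness is shown in Example \ref{ex:quad} below.
\end{proof}

\section{\bf Examples and open questions}

\subsection{Examples}

\begin{example}\label{ex:quad}
This is a direct extension of \eqref{eq:ost}. Write $w=(w',w'')\in\C^{N-k}\times\C^{k-1}$, and for $\alpha>1$ put
\[
f(z,w',w'')=\big(\alpha z+(\alpha-1)w'\cdot w',\ w',\ \sqrt\alpha\,w''\big).
\]
Then $\rho\circ f\ge\alpha\rho$, so $f$ is a self-map of $\Hh^N$. The origin is a BRFP, and $f$ restricts to the automorphism $\Delta_{\sqrt\alpha}$ of the $k$-dimensional slice $\{w'=0\}$. The inclusion of this slice factors through the canonical pre-model, so $k(0)\ge k$. For $x\in\R^{N-k}$ and $\xi=(|x|^2,ix,0)$, the translation $T_\xi$ preserves $z+w'\cdot w'$ and commutes with $f$. So all these points are BRFPs with $k(\xi)\ge k$. They form an isometric copy of $\R^{N-k}$.
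\end{example}

\begin{example}
Let $E$ be a compact subset of a $C^\infty$ complex tangential submanifold of $\partial\B^N$. Chaumat and Chollet \cite{CC} proved that there is a holomorphic function $h$, smooth on the closed ball, with $h=1$ on $E$ and $|h|<1$ elsewhere. The elliptic map $f(Z)=h(Z)Z$ has $\cR(f)=E$. So the sets in Theorem \ref{thm:main} need not be manifolds or real analytic sets.
\end{example}

For the last example we start from a plane of fixed points and add small disks of fixed points beside it, at every scale. A disk whose multipliers are about $K$ disturbs the map near the plane only by $e^{-cK}$, so exponentially many scales can be used.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $p(z,w)=z-w\cdot w$. Then $\rea p=\rho+2|\ima w|^2$. For $x\in\R^n$, the function $p$ vanishes at $\xi_x=(|x|^2,x)$, and $p\circ T_{\xi_x}=p$. Put
\[
H(z,w)=\frac{e^{-z}}{(1+z)\,p(z,w)} .
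\]
We first show that on $\Hh^N$
\begin{equation}\label{eq:H}
\rea H\ge-C\,\frac{e^{-\rea z/2}}{|1+z|^2}.
\end{equation}
If $|p|\ge1$, then $|1+z|\le|p|(2+\rea z)$, and \eqref{eq:H} follows by estimating $|H|$. Suppose that $|p|<1$. Then $|1+z|\le2+\rea z$. Since $\ima z=\ima p+2\rea w\cdot\ima w$, the number $e^{-z}/(1+z)$ has an argument $\theta$ with
\[
|\theta|\le2|\ima z|\le2|p|+3\sqrt{\rea z\,\rea p}.
\]
Therefore
\[
\rea\frac{e^{i\theta}}p\ge\frac{\rea p}{|p|^2}-\frac{|\theta|}{|p|}\ge-2-\frac94\rea z,
\]
and \eqref{eq:H} follows again.

For $k\ge1$ let $y_k=4^{-k}$ and $K_k=16\log(k+1)$. Let $v_0$ be a unit vector in $\R^n$, and let $E_k$ consist of the $y_k^{-n}$ boundary points
\[
\eta=T_{\xi_x}^{-1}(y_k^2,\,iy_kv_0),\qquad x\in y_k\mathbb Z^n\cap[0,1)^n .
\]
For $\eta\in E_k$ define
\[
H_\eta=y_k^{-2}\,H\circ\Delta_{\sqrt{K_k}/y_k}\circ T_\eta .
\]
We have $w_\eta=x+iy_kv_0$ and $\rea\ell_\eta=\rho+|w-w_\eta|^2$. Also $|p|\le2|\ell_{\xi_x}|\le2(|\ell_\eta|^{1/2}+y_k)^2$, which gives $|p+y_k^2|\le C|K_k\ell_\eta+y_k^2|$. Apply \eqref{eq:H} and sum the resulting Gaussians over $x$. The negative parts satisfy
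\begin{equation}\label{eq:negative}
\sum_{\eta\in E_k}(\rea H_\eta)^-\le C_0\,\frac{y_k^2}{|p+y_k^2|^2}\exp\Big(-\frac{K_k|\ima w-y_kv_0|^2}{2y_k^2}\Big).
\end{equation}
If $|\ima w-y_kv_0|\ge y_k/2$, the right side is at most $C_0k^{-2}\rea\frac1{p+y_k^2}$. At a given point the opposite inequality holds for at most one $k$. For that $k$ we have $|\ima w|\ge y_k/2$, so the right side of \eqref{eq:negative} is at most $2C_0\rea\frac1p$. Now put
\[
h=\frac1p+\sum_{k\ge1}\frac{k^{-2}}{p+y_k^2}+\frac1{4C_0}\sum_{k\ge1}\sum_{\eta\in E_k}H_\eta .
\]
For $\eta\in E_k$ we have $|H_\eta|\le\rho^{-1}\exp(-\rho/y_k^2)$. So the series converges locally uniformly, and $t\,h(t,0)\to1+\pi^2/6$ as $t\to\infty$. By the estimates above, $\rea h>0$, and $\rea h\ge\rea H_\eta/(4C_0)$ for every $\eta$.

The map
\[
f(z,w)=\Big(z+\frac1{h(z,w)},\ w\Big)
\]
is a self-map of $\Hh^N$ without fixed points. It is hyperbolic, because $\lim_{t\to\infty}f_1(t,0)/t>1$. For $\eta\in E_k$ consider the disk
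\[
P_\eta=T_\eta^{-1}\circ\Delta_{y_k/\sqrt{K_k}}\big(\{\xi_v:v\in\R^n,\ |v|\le1\}\big).
\]
Let $\xi\in P_\eta$ correspond to $v$. As $t\to0$,
\[
t\,H_\eta(\xi+t)\to\frac{e^{-|v|^2}}{K_k(1+|v|^2)} .
\]
Since $\rea h>0$, the Herglotz representation shows that $a=\lim_{t\to0}t\,h(\xi+t)$ exists and is real and finite. It satisfies $a\ge c/K_k$. We have $\varphi_\xi(t)=t+1/h(\xi+t)$, so by Lemma \ref{lem:defect}(4) the point $\xi$ is a BRFP with multiplier
\[
1+1/a\le1+C\log(k+1).
\]

The sets $\pr(P_\eta)$ are pairwise disjoint flat $n$-dimensional disks, of radius $y_k/\sqrt{K_k}$ for $\eta\in E_k$. Those of level $k$ have total measure $cK_k^{-n/2}$. For large $A$, the set $\cR_A(f)$ contains all $P_\eta$ of levels $k\le e^{cA}$. Since $\pr$ is $1$-Lipschitz, their union has $\cH^n$ measure at least $cA^{-n/2}e^{cA}$. All the $P_\eta$ lie in a bounded set, on which $d$ and $d_\B$ are comparable. The theorem follows, with a smaller $c$.
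\end{proof}

\subsection{Open questions}

\subsubsection{The lower strata}
For $2\le k\le N-1$, Theorem \ref{thm:strata} bounds only the dimension of $\{k(\xi)\ge k\}$. Is this set countably $(N-k)$-rectifiable? Lemma \ref{lem:small} needs sets of the top dimension, so a different argument is required.

\subsubsection{Parabolic maps}
Part (3) of Theorem \ref{thm:main} gives no uniform bound near the Denjoy--Wolff point of a parabolic map. In the disk, the inequality of \cite{CP} has a weight that vanishes at that point. What is the correct weight in the ball?

\subsubsection{Other domains}
We expect Theorem \ref{thm:main} to hold on smoothly bounded strongly pseudoconvex domains. Our proof uses the translations and dilations of $\Hh^N$. On other domains one would need approximate versions of them, with errors that are summable over scales.

\end{document}
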